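# Existence of Solutions in Knowledge Base Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knowledge base exchange asks for a knowledge base over a target signature that can replace a given source knowledge base and mapping. We prove that in OWL 2 QL, the existence of a universal UCQ-solution with labeled nulls is decidable and ExpTime-complete. We also close the gap between PSpace and ExpTime for universal solutions, and show that smallest UCQ-solutions have doubly exponential size in the worst case. For sources in Horn-$\mathcal{ALCHI}$, existence is 2ExpTime-complete. For rooted queries, it remains decidable when the target TBox may be any finite set of connected frontier-one rules.

## 1 Introduction

Data exchange translates a database into a new schema according to a declarative mapping [7]. If the source is a description logic knowledge base (KB), then part of its content is implicit and may involve infinitely many anonymous objects. The translation should nevertheless be a finite KB [1, 2, 3]. The same task arises in forgetting, where symbols are removed from a KB without changing the answers to queries about the remaining ones [4, 5]. A translation need not exist, and the *non-emptiness problem* is to decide whether it does.

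Arenas, Botoeva, Calvanese and Ryzhikov [1, 2] studied two kinds of translation for OWL 2 QL. A *universal solution* has exactly the models that the source and the mapping allow. A *universal UCQ-solution* only has to give the right answers to unions of conjunctive queries (UCQs). Already in simple examples, the target ABox needs labeled nulls. With nulls, non-emptiness for universal solutions is PSpace-hard and in ExpTime [1, Theorem 5.5].

Most questions about universal UCQ-solutions were left open in [1]. Botoeva et al. [5] later proved that checking a given candidate is ExpTime-complete. This decides non-emptiness when nulls are forbidden, because there are then only exponentially many candidates. With nulls there are infinitely many, and to our knowledge decidability has remained open. We address two questions:

1. Is non-emptiness for universal UCQ-solutions with nulls decidable, and what is the exact complexity of the non-emptiness problems?
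2. Can one decide non-emptiness in target languages with infinitely many non-equivalent TBoxes over a fixed signature?

Our first main result is that non-emptiness in OWL 2 QL is ExpTime-hard for both kinds of solution, and that solutions can be forced to have doubly exponential size. Checking a computation by walking back along its history is familiar from pushdown games [13]. The additional difficulty here is that the infinite tree of histories is part of the source, and so must itself have a finite representation. We design it to fold into a finite tree of exponential depth.

Our second main result is a matching upper bound for universal UCQ-solutions. The technique of [1] marks a finite part of the canonical model of the source. This is not enough for UCQ-solutions, as queries only detect homomorphisms from finite subinstances, and these need not combine into a single homomorphism. We therefore add to the canonical model the trees that arise as limits of ever deeper neighborhoods. Limits of this kind were used for bounded bisimulations by Jung et al. [11], and related techniques for homomorphisms appear in [5, 9, 10]. Those papers compare two given theories, whereas one of ours is unknown. We show that the unknown ABox can be chosen inside the enlarged model, where a tree automaton can search for it.

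Finally, we answer the second question for rooted queries. A solution with connected frontier-one rules exists exactly when, in the core of the canonical model, homomorphisms of some fixed depth already guarantee unbounded ones. This condition is decidable. In particular, one can decide whether forgetting in an $\mathcal{ELI}$ KB has a result in $\mathcal{ELI}$ that preserves all rooted queries.

## 2 Preliminaries

A *role* is a role name $P$ or its inverse $P^-$. A *basic concept* is a concept name or has the form $\exists R$ for a role $R$. An *OWL 2 QL TBox* is a finite set of inclusions $B\sqsubseteq B'$ and $R\sqsubseteq R'$ and disjointness axioms $B\sqsubseteq\neg B'$ and $R\sqsubseteq\neg R'$. It is *positive* if it has no disjointness axioms.

An *ABox* is a finite set of assertions $B(u)$ and $R(u,v)$, where $u,v$ are constants or *nulls*. Nulls are read existentially, and an ABox without them is *simple*. A *KB* is a pair of a TBox and an ABox. For $\mathcal{ELI}$ and Horn-$\mathcal{ALCHI}$ we refer to [4]. Conjunctive queries (CQs) may contain constants.

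**Definition 1.** Let $\mathcal K$ be a consistent KB with a non-empty simple ABox, and let $\Sigma$ be a finite set of concept and role names. A *$\Sigma$-solution* for $\mathcal K$ is a consistent KB that uses only names from $\Sigma$ and constants from $\mathcal K$, and entails the same Boolean CQs over these symbols as $\mathcal K$. Unless stated otherwise, it is formulated in OWL 2 QL and may contain nulls.

In KB exchange, we are given a source KB $(\mathcal T_1,\mathcal A_1)$ and a *mapping* $\mathcal T_{12}$. The mapping consists of OWL 2 QL axioms with source names on the left and names from a disjoint target signature $\Sigma$ on the right. The *universal UCQ-solutions* of [1] are the $\Sigma$-solutions for $\mathcal K=(\mathcal T_1\cup\mathcal T_{12},\mathcal A_1)$. Indeed, the KBs involved have universal models, so it suffices to compare Boolean CQs. The restrictions in Definition 1 lose nothing, since a consistent OWL 2 QL KB entails no CQ about constants outside its ABox.

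If $\mathcal K$ is inconsistent, any inconsistent target KB will do, and we disregard this case. Disjointness axioms do not affect the CQs entailed by a consistent KB, so we assume that $\Sigma$-solutions have positive TBoxes.

A KB over $\Sigma$ is a *universal solution* if its models are exactly the interpretations $\mathcal J$ with the following property: some model $\mathcal I$ of $(\mathcal T_1,\mathcal A_1)$ agrees with $\mathcal J$ on constants and satisfies $E^{\mathcal I}\subseteq F^{\mathcal J}$ for all $E\sqsubseteq F$ in $\mathcal T_{12}$.

An *instance* is a set of facts $A(x)$ and $P(x,y)$ over constants and nulls. We read $P^-(x,y)$ as $P(y,x)$. Homomorphisms fix all constants. We write $X\to Y$ if there is a homomorphism from $X$ to $Y$, and $X\to_{\mathrm{fin}}Y$ if there is one from every finite subset of $X$. If $X$ has a distinguished root, $X\to(Y,y)$ means that some homomorphism sends the root to $y$. We use two standard facts.

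- **(K)** By König's lemma, if $Y$ is locally finite and $X$ is countable and connected, then $X\to(Y,y)$ holds as soon as it holds for all finite connected subinstances containing the root. Similarly, $\to$ and $\to_{\mathrm{fin}}$ coincide if $Y$ is finite, or if $Y$ is locally finite and every component of $X$ contains a constant.
- **(H)** Unions and homomorphic images of models of a positive TBox are again models. The reason is that the left side of an inclusion is a single atom without repeated variables.

A *generating structure* $G$ consists of:

- a finite set of *roots*, and a set $I$ of facts about them;
- a finite set of *types* $\tau$, each with a set $\lambda(\tau)$ of concept names and a set $\rho(\tau)$ of roles;
- a relation $\leadsto$ from roots and types to types, under which every type is reachable from a root.

The elements of its *unraveling* $\mathcal U(G)$ are the paths $a\leadsto\tau_1\leadsto\dots\leadsto\tau_d$ that start in a root. Such a path has *depth* $d$ and type $\tau_d$, and a root counts as its own type. Besides $I$, an element $y$ of type $\tau$ with parent $x$ contributes the facts $A(y)$ for $A\in\lambda(\tau)$ and $R(x,y)$ for $R\in\rho(\tau)$.

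We write $X_\tau$ for the rooted tree formed by an element of type $\tau$ and the descendants connected to it by facts. A *simulation* on an instance $Y$ assigns a set $s(y)$ of types to every element $y$, such that $\tau\in s(y)$ implies:

- $A(y)\in Y$ for all $A\in\lambda(\tau)$;
- if $\tau\leadsto\tau'$ and $\rho(\tau')\neq\emptyset$, there is a $y'$ with $\tau'\in s(y')$ and $R(y,y')\in Y$ for all $R\in\rho(\tau')$.

Clearly, $X_\tau\to(Y,y)$ iff $\tau\in s(y)$ for some simulation $s$.

**Theorem 2** ([5])**.** *Given $\mathcal K$ and $\Sigma$, one can compute a generating structure $G$ over $\Sigma$, whose roots are the constants of $\mathcal K$, such that $\mathcal K$ entails a Boolean CQ $q$ over $\Sigma$ and these constants iff $q\to\mathcal U(G)$. This takes polynomial time for OWL 2 QL and exponential time for Horn-$\mathcal{ALCHI}$.*

In [5], roles label pairs of types. Taking such pairs as types gives the format above. From now on, $C$ denotes $\mathcal U(G)$.

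For a positive TBox $\mathcal T$ and an ABox $\mathcal A$, the usual universal model $\mathsf{can}_{\mathcal T}(\mathcal A)$ is also an unraveling. Its roots are the elements of $\mathcal A$, with all entailed facts. Its types are roles, where

$$\lambda(R)=\{A\mid\mathcal T\models\exists R^-\sqsubseteq A\},\qquad \rho(R)=\{S\mid\mathcal T\models R\sqsubseteq S\}.$$

We put $u\leadsto R$ if $\exists R(u)$ is entailed, and $R\leadsto S$ if $\mathcal T\models\exists R^-\sqsubseteq\exists S$. Thus $(\mathcal T,\mathcal A)$ is a $\Sigma$-solution iff

$$\mathsf{can}_{\mathcal T}(\mathcal A)\to_{\mathrm{fin}}C\quad\text{and}\quad C\to_{\mathrm{fin}}\mathsf{can}_{\mathcal T}(\mathcal A).$$

Conversely, every generating structure comes from an exchange problem. The proof is in Appendix A.

**Lemma 3.** *Given $G$ with constant roots, one can compute in polynomial time an OWL 2 QL source KB and a mapping for which $C=\mathcal U(G)$ and the following hold.*

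1. *Every universal solution is a universal UCQ-solution.*
2. *If $D$ is finite and $D\to C\to D$, then $(\emptyset,D)$ is a universal solution.*

**Example 4.** Let $\Sigma=\{R\}$, and let $C$ consist of an infinite $R$-path starting at a constant $a$ and a disjoint infinite $R^-$-path.

(1) Suppose that the second path starts at a null. Then $(\{\exists R^-\sqsubseteq\exists R\},\{\exists R(a)\})$ is a $\Sigma$-solution, although $C$ has no homomorphism to its canonical model. This is a variant of an example from [4].

(2) Suppose that it starts at a constant $b$. Every non-trivial inclusion would now give a wrong answer at $a$ or at $b$. An ABox alone cannot entail arbitrarily long paths without containing a cycle. Hence there is no $\Sigma$-solution.

## 3 Lower Bounds

We reduce from the word problem for space-bounded alternating Turing machines [6]. Fix a machine, an input, and a space bound $m\ge2$. We may assume that:

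- existential and universal configurations alternate, starting with an existential one;
- every non-halting configuration has two successors, numbered $0$ and $1$;
- all computations halt.

A configuration is a word in $\Xi^m$, where $\Xi$ consists of the tape symbols and the pairs of a state and a tape symbol. Pairs with a halting state are *halting symbols*, and are either accepting or rejecting. There are functions $f_0,f_1:(\Xi\cup\{\#\})^3\to\Xi$ with the following property. If $c'$ is the $b$-successor of $c$, then in $\#c\#c'$ every symbol of $c'$ is obtained by applying $f_b$ to the symbols $m+2$, $m+1$ and $m$ positions before it.

A *block* is a word $(\#,b)(\xi_1,b)\cdots(\xi_m,b)$ with $b\in\{0,1\}$ and non-halting $\xi_i\in\Xi$. Let $u_0$ be the block with bit $0$ that spells the initial configuration. A *history* consists of $u_0$ followed by blocks, the last of which may be incomplete. In that case the history is *open*.

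The *context* of an open history $u$ is the tuple $(b,x,y,z)$ of its last bit and its $(m+2)$-th, $(m+1)$-th and $m$-th last symbols. Its *correct next symbol* is $f(u)=f_b(x,y,z)$. A history is *live* if every symbol from $\Xi$ after $u_0$ is the correct one. Live histories describe initial parts of computations, so there are only finitely many.

A *pattern* is a tuple $j=(\xi;b,x,y,z)$ with $\xi\in\Xi$ such that $\xi\ne f_b(x,y,z)$ or $\xi$ is accepting. It *matches* the open histories with context $(b,x,y,z)$.

The signature $\Sigma$ has a single role name $R$. Its concept names are $B_0$, $B_1$, $N$, a name $A_\xi$ for each $\xi\in\Xi\cup\{\#\}$, and a name $N_j$ for each pattern $j$.

To attach the *test* $t_j$ to an element $y_0$, we add fresh elements $y_1,\dots,y_{m+2}$ with $R(y_d,y_{d-1})$ for $1\le d\le m+2$. We label $y_1$ with $N_j$ and $B_b$, and all later $y_d$ with $N$. In addition, $y_{m+2},y_{m+1},y_m$ are labeled with $A_x,A_y,A_z$, respectively.

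Apart from tests, $C$ has three kinds of element.

- **History nodes.** There is a node $s_u$ for every non-empty prefix $u$ of a history, with an $R$-edge to each one-letter extension. The first node is the constant $a$. If $u$ ends in $(\xi,b)$, then $s_u$ is labeled with $A_\xi$, $B_b$, $N$ and all $N_j$. If $u$ is longer than $u_0$, then $s_u$ carries all tests.

- **Exits.** For every open history $u$ and every pattern $j=(\xi;\dots)$, matching or not, $s_u$ has an $R$-successor $e_{u,j}$. It is labeled with $A_\xi$, $B_0$, $B_1$, $N$ and all $N_{j'}$. It carries all tests *except* $t_j$. It also has a *sink*: two fresh elements $z_1,z_2$, labeled with all concept names, with $R(e_{u,j},z_1)$, $R(z_1,z_2)$ and $R(z_2,z_1)$.

- **Play nodes.** These form an infinite tree of $R$-edges below $s_{u_0}$, in rounds of $m+1$ levels. At the first level of an odd round, each parent has one child, labeled $A_\#$. At the first level of an even round, it has two, labeled $A_\#,B_0$ and $A_\#,B_1$. At all other levels, it has one child labeled $A_\xi$ for each $\xi\in\Xi$. All play nodes carry all tests.

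Let $S$ be $C$ without the play nodes and their tests. Both instances are unravelings of generating structures of size polynomial in $m$ and $|\Xi|$. A type records the kind of node, its label, and its position in a block or test.

A node can be mapped to an exit only if the missing test can be mapped upwards along the history. This has two effects. It cuts off all histories that are not live. It also turns a homomorphism from the play nodes to $S$ into a winning strategy for the existential player. The following is proved in Appendix A.

**Lemma 5.**

1. *If the machine accepts, then $C$ maps to a finite subset of $S$.*
2. *If it does not accept, then $C\not\to S$, and no endomorphism of $C$ has finite image.*
3. *Every endomorphism of $C$ fixes $s_u$ for all live $u$.*

Adding a few constants prevents the target TBox from contributing anything. This yields the lower bounds, and details are again in Appendix A.

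**Theorem 6.** *For OWL 2 QL sources, non-emptiness is ExpTime-hard for universal solutions with nulls, for universal UCQ-solutions with nulls, and for universal UCQ-solutions with simple ABoxes. For Horn-$\mathcal{ALCHI}$ sources, it is 2ExpTime-hard for universal UCQ-solutions with nulls.*

**Theorem 7.** *For every $n$, there are an OWL 2 QL source and a mapping of size polynomial in $n$ that have a universal solution, and all of whose universal solutions and universal UCQ-solutions have at least $2^{2^n}$ assertions. For Horn-$\mathcal{ALCHI}$ sources and universal UCQ-solutions, the same holds with $2^{2^{2^n}}$.*

## 4 Characterizations

We characterize the existence of solutions first for OWL 2 QL targets and then for rules. The first step is to replace $\to_{\mathrm{fin}}$ by $\to$.

Every sequence of types $\cdots\leadsto\tau_{-2}\leadsto\tau_{-1}\leadsto\tau_0$ defines a *limit tree* of $G$. It has a *spine* $\dots,x_{-1},x_0$, where $x_i$ has type $\tau_i$ and is a child of $x_{i-1}$. As in $\mathcal U(G)$, every element has one child for each successor of its type, and the facts are given by $\lambda$ and $\rho$. Let $\widehat{\mathcal U}(G)$ be the disjoint union of $\mathcal U(G)$ and all limit trees. We write $\widehat C$ for it when $C=\mathcal U(G)$.

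**Lemma 8.** *Let $X$ be a countable instance.*

1. *Let $X$ be connected and rooted, and let $\theta$ be a type. Then $X$ maps to $\widehat{\mathcal U}(G)$ with its root sent to an element of type $\theta$ iff every finite connected subinstance containing the root maps to $\mathcal U(G)$ in this way.*
2. *$X\to_{\mathrm{fin}}\mathcal U(G)$ iff $X\to\widehat{\mathcal U}(G)$.*

The proof, by compactness, is in Appendix B.

Let $X_0$ be the union of the components of $C$ that contain a constant. Every other component is a copy of some $X_\tau$ with $\rho(\tau)=\emptyset$.

Fix a positive TBox $\mathcal T$ over $\Sigma$. A *$\mathcal T$-part* is a set $M\subseteq\widehat C$ of facts that is a model of $\mathcal T$. For a finite set $V$ of elements, let $\mathcal A(M,V)$ be the ABox of all assertions $B(u)$ and $P(u,v)$ with $u,v\in V$ that are true in $M$. An instance $X$ is *$\mathcal T$-covered* if $X\to\mathsf{can}_{\mathcal T}(\mathcal A(M,V))$ for some $\mathcal T$-part $M$ and some finite $V$.

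**Theorem 9.** *There is a $\Sigma$-solution with TBox $\mathcal T$ iff $X_0$ is $\mathcal T$-covered and, for every type $\tau$ with $\rho(\tau)=\emptyset$, one of the following holds:*

- *(a) $X_\tau$ is $\mathcal T$-covered;*
- *(b) $X_\tau\to_{\mathrm{fin}}\mathsf{can}_{\mathcal T}(\{R(u,v)\})$, where $u,v$ are nulls and $R$ is a role that is non-empty in some $\mathcal T$-part.*

*Proof.* "If". By (H), there is a largest $\mathcal T$-part $M$. Let $V$ be the union of the finitely many sets that witness coverings, together with the endpoints of one $R$-edge of $M$ for each role $R$ used in (b). Put $\mathcal A=\mathcal A(M,V)$.

All canonical models mentioned in the conditions map to $\mathsf{can}_{\mathcal T}(\mathcal A)$. Hence $C\to_{\mathrm{fin}}\mathsf{can}_{\mathcal T}(\mathcal A)$. Since $M$ is a model of $(\mathcal T,\mathcal A)$, we also have $\mathsf{can}_{\mathcal T}(\mathcal A)\to M\subseteq\widehat C$. By Lemma 8, $\mathsf{can}_{\mathcal T}(\mathcal A)\to_{\mathrm{fin}}C$.

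"Only if". Let $(\mathcal T,\mathcal A)$ be a solution and $U=\mathsf{can}_{\mathcal T}(\mathcal A)$. Lemma 8 gives a homomorphism $h:U\to\widehat C$. By (H), $M=h(U)$ is a $\mathcal T$-part. Let $V$ be the image of the elements of $\mathcal A$. Then $h$ maps $\mathcal A$ into $\mathcal A(M,V)$, so $U\to\mathsf{can}_{\mathcal T}(\mathcal A(M,V))$. Thus everything that maps to $U$ is $\mathcal T$-covered. By (K), this includes $X_0$.

Now apply Lemma 8 to $X_\tau\to_{\mathrm{fin}}U$. If $X_\tau\to U$, we have (a). Otherwise $X_\tau$ maps to a limit tree of $U$. Some role $R$ occurs infinitely often as a type on its spine. Every finite subset of that tree lies below an element of type $R$, and hence maps to $\mathsf{can}_{\mathcal T}(\{R(u,v)\})$. Since $R$ is non-empty in $U$, it is non-empty in $M$, and we have (b). ∎

We now turn to targets with TBoxes of unbounded size. A *rule* is a sentence $\forall x(\varphi(x)\to\psi(x))$, where $\varphi$ and $\psi$ are connected CQs without constants and with the single free variable $x$. Every $\mathcal{ELI}$ concept inclusion is a rule.

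A Boolean CQ is *rooted* if each of its components contains a constant. A *rooted rule solution* is defined as in Definition 1, except that its TBox is a finite set of rules and only rooted CQs are compared.

Since only $X_0$ matters for rooted CQs, we delete all types with $\rho(\tau)=\emptyset$ and those that become unreachable. Then $C=X_0$. A *core* of $C$ is a retract $M$ of $C$ such that every endomorphism of $M$ is an automorphism.

**Lemma 10.** *$C$ has a core, and one can compute a generating structure $H$ whose unraveling is a core of $C$.*

The proof is in Appendix B. Fix such an $H$ and put $M=\mathcal U(H)$. Let $M_{\le d}$ be the restriction of $M$ to depth at most $d$. For a type $\sigma$ of $H$, let $Y_\sigma$ be the tree that it generates, and let $Y^k_\sigma$ be that tree cut off at depth $k$.

A type is *recurrent* if it occurs at infinitely many depths. We call $M$ *stable* if there is a $k\ge1$ such that, for all recurrent $\sigma$ and all elements $v$ of $M$,

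$$Y^k_\sigma\to(M,v)\quad\text{implies}\quad Y_\sigma\to(M,v).$$

The instance in Example 4(2) is a core and is not stable. An $R$-path of length $k$ starts at depth $k$ below $b$, but no infinite $R$-path does.

**Theorem 11.** *There is a rooted rule solution iff $M$ is stable. If every $\rho(\tau)$ is a single role, then its TBox can be chosen in $\mathcal{ELI}$.*

*Proof.* "If". Let $k$ witness stability. Choose $d_0\ge1$ such that all elements of depth at least $d_0$ have recurrent types. Take the ABox $M_{\le d_0+k}$ and the rules $Y^k_\sigma(x)\to Y^{k+1}_\sigma(x)$ for all recurrent $\sigma$, where $x$ is the root. If every edge carries a single role, these are $\mathcal{ELI}$ inclusions.

By stability, $M$ is a model of this KB. Conversely, let $J$ be any model. We show that $M_{\le d+k}\to J$ for all $d\ge d_0$. Given such a homomorphism for $d$, apply the appropriate rule at the image of each element of depth $d$, and redefine the homomorphism below that element. This gives one for $d+1$. So the KB entails exactly the CQs that map to $M$.

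"Only if". Let $(\mathcal T,\mathcal A)$ be a rooted rule solution. Rules are connected, so we may discard the components of $\mathcal A$ without constants. Let $U$ be the universal model obtained by applying each rule at most once at each element. It is locally finite. By (K), there are homomorphisms $U\to M$ and $M\to U$. Since $M$ is a core, we may assume that $M\to U\to M$ is the identity. Then $M$ satisfies $\mathcal T$, because a match of a rule body can be sent to $U$ and the resulting match of the head can be sent back.

Let $j\geq 1$ bound the number of variables in every rule body and head. We show that $k=2j$ witnesses stability. Suppose that $\sigma$ is recurrent and $Y^k_\sigma\to(M,v)$. Choose an element $y$ of type $\sigma$ whose depth $e$ is so large that $\mathcal A$ maps to $M_{\le d}$, where $d=e+k$.

Starting from $M_{\le d}$, apply rules in a fair order, but only where the head is not yet satisfied. Call the result $N$. Let $N_y$ consist of $y$, its descendants in $M_{\le d}$, and everything that gets attached to them. Along the way we maintain two homomorphisms:

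- $p:N\to M$, which is the identity on $M_{\le d}$;
- $q:N_y\to M$, with $q(y)=v$.

Initially, $q$ is given by $Y_\sigma^k\to(M,v)$. We can always extend $p$ because $M\models\mathcal T$.

No rule is ever applied at an element $z$ of $M_{\le d-j}$. Indeed, if the body holds at $z$, then by $p$ it holds at $z$ in $M$. So the head holds at $z$ in $M$, and its match lies in $M_{\le d}$.

Consequently, every application inside $N_y$ takes place at distance more than $j$ from $y$. The match of its body therefore lies in $N_y$, and $q$ can be extended, again because $M\models\mathcal T$.

As $N$ is a model of $(\mathcal T,\mathcal A)$, there is a homomorphism $g:M\to U\to N$. Composing with an automorphism, we may assume that $p\circ g$ is the identity. Elements of $M_{\le d-j}$ have no new neighbors in $N$, so by induction on depth $g$ fixes all of them. In particular, $g(y)=y$.

The only neighbor of $N_y$ outside $N_y$ is the parent of $y$. No descendant of $y$ is sent there by $g$, since $p\circ g$ is the identity. So $g$ maps the whole subtree of $y$ into $N_y$, and $q\circ g$ shows that $Y_\sigma\to(M,v)$. ∎

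## 5 Decidability and Complexity

The conditions of Section 4 can be checked by labeling trees. A *labeling problem* over a generating structure consists of:

- a finite set $\Lambda$ of labels, with subsets of *marked* labels and of *goal* labels;
- for each type, a condition on the labels of an element of that type, its parent and its children;
- one condition on the labels of all roots and their children;
- a set of types that are allowed on spines.

A labeling of the unraveling, or of a limit tree with an allowed spine, is *valid* if it satisfies the conditions, uses marked labels only finitely often, and uses a goal label at least once.

The next lemma adapts the usual emptiness test for tree automata to trees without a root. It is proved in Appendix C.

**Lemma 12.** *Let $n$ be the number of roots and types, let $|\Lambda|\ge2$, and let the conditions be given as tables. In time $|\Lambda|^{O(n^2)}$, one can decide whether the unraveling has a valid labeling, and whether some limit tree has one. If a valid labeling exists, then there is one with at most $2^{\mathrm{poly}(n,|\Lambda|)}$ marked elements.*

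Now let $n$ be the total size of $G$ and $\Sigma$. Up to equivalence, there are $2^{O(|\Sigma|^2)}$ positive TBoxes $\mathcal T$ over $\Sigma$. We test the conditions of Theorem 9 for each of them.

*Condition (b).* A subset $M$ of $C$ or of a limit tree is described by labels that list, for each element, its concept names in $M$ and its roles in $M$ to the parent. The label of a root lists its edges to the roots. Being a model of $\mathcal T$ is a local condition on such labels. Taking as goals the labels that contain an $R$-edge, we decide whether $R$ is non-empty in some $\mathcal T$-part.

By Lemma 8, $X_\tau\to_{\mathrm{fin}}\mathsf{can}_{\mathcal T}(\{R(u,v)\})$ holds iff this canonical model or one of its limit trees has a simulation $s$ in which $\tau$ occurs. This is a labeling problem with labels $s(x)$. No labels are marked in either test.

*Coverings.* Extend $G$ by the role types of $\mathsf{can}_{\mathcal T}$, and make each of them a successor of every root and every old type. Only old types are allowed on spines. An old element is labeled with its facts in $M$, as above, and with a bit for membership in $V$. Its label is marked if this bit is set.

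Every element also has a bit saying whether it is *present*:

- an old element is present iff it is in $V$;
- the new child of type $R$ of an old element $u$ is present iff $u\in V$ and $\exists R(u)$ holds in $M$;
- any other new element is present iff its parent is.

If $M$ is a $\mathcal T$-part, then the assertions about $V$ entailed by $(\mathcal T,\mathcal A(M,V))$ are exactly those true in $M$. Hence $\mathsf{can}_{\mathcal T}(\mathcal A(M,V))$ consists of the facts of $M$ on $V$ and the facts contributed by the present new elements. We add to the labels a simulation $s$ on this instance, with $s(x)=\emptyset$ for absent $x$. All these requirements are local.

Since $X_\tau$ is connected, a covering of it needs only $C$ or a single limit tree. So $X_\tau$ is $\mathcal T$-covered iff there is a valid labeling, where the goals are the labels with $\tau\in s(x)$.

For $X_0$, we use only the unraveling and let every label be a goal. The root condition additionally requires that the facts $I$ of $G$ belong to the canonical model. It also requires that whenever $a\leadsto\tau$ and $\rho(\tau)\neq\emptyset$, the canonical model has an element $y$ with $\tau\in s(y)$ and $R(a,y)$ for all $R\in\rho(\tau)$.

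In every case $|\Lambda|\le2^{\mathrm{poly}(n)}$, so the procedure runs in time $2^{\mathrm{poly}(n)}$. If it succeeds, Lemma 12 and the proof of Theorem 9 yield a solution of size $2^{2^{\mathrm{poly}(n)}}$. Together with Theorems 2, 6 and 7, this proves the following.

**Theorem 13.** *Existence of a $\Sigma$-solution, and in particular of a universal UCQ-solution with nulls, is ExpTime-complete for OWL 2 QL sources and 2ExpTime-complete for Horn-$\mathcal{ALCHI}$ sources. If a solution exists, then there is one of at most doubly, respectively triply, exponential size. These size bounds are optimal up to the polynomial in the top exponent.*

For the two remaining problems of Theorem 6, ExpTime upper bounds are given by [1, Theorem 5.5] and by enumerating candidates and applying [5].

**Corollary 14.** *In OWL 2 QL, non-emptiness is ExpTime-complete for universal solutions with nulls and for universal UCQ-solutions with simple ABoxes.*

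For rules, we use Rabin's basis theorem [12]: if a formula $\varphi(\bar Z)$ of monadic second-order logic (MSO) is satisfiable in a given regular tree, then one can compute regular sets $\bar Z$ that satisfy it. We view an unraveling as a regular tree by adding a common parent of the roots. The finitely many facts about roots are written into the formulas.

**Theorem 15.** *For Horn-$\mathcal{ALCHI}$ KBs, existence of a rooted rule solution is decidable. For Horn-$\mathcal{ALCI}$ KBs, and in particular for $\mathcal{ELI}$ KBs, existence of one with an $\mathcal{ELI}$ TBox is decidable.*

*Proof.* Without role inclusions, each edge to an anonymous element of the canonical model carries a single role. So for both claims, Lemma 10 and Theorem 11 leave us with deciding whether $M$ is stable.

For each type $\sigma$, the set $W_\sigma=\{v\mid Y_\sigma\to(M,v)\}$ is MSO-definable by means of simulations. It is therefore effectively regular. Refine $H$ to a generating structure $H'$ for $M$ in which the type of an element determines its membership in every $W_\sigma$.

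There are only finitely many types. Hence $M$ is not stable iff there are a recurrent $\sigma$ and a type $\theta$ of $H'$ such that:

- the elements of type $\theta$ are outside $W_\sigma$;
- for every $k$, $Y^k_\sigma$ maps to $M$ with its root sent to an element of type $\theta$.

By Lemma 8(1), the second condition says that $Y_\sigma$ maps to $\widehat{\mathcal U}(H')$ with its root sent to an element of type $\theta$. We decide this by Lemma 12, labeling each element with its type and its value under a simulation. ∎

## 6 Conclusion

In OWL 2 QL, non-emptiness with nulls is ExpTime-complete for both universal solutions and universal UCQ-solutions, and the smallest solution can be doubly exponential in size. For targets with rules, we have obtained decidability only for rooted queries, and we have not determined the exact complexity. The proof relies on cores, which need not exist for components without constants. Whether Theorem 15 extends to all CQs remains open.

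## A Proofs for Sections 2 and 3

**Proof of Lemma 3.** The source names are a copy $Z'$ of each $Z\in\Sigma$, a concept name $E_a$ for each root $a$, and a role name $Q_\tau$ for each type $\tau$.

- The source ABox contains the primed copy of $I$ and all $E_a(a)$.
- The source TBox contains $E_a\sqsubseteq\exists Q_\tau$ for $a\leadsto\tau$, and $\exists Q_\tau^-\sqsubseteq\exists Q_{\tau'}$ for $\tau\leadsto\tau'$.
- The mapping contains $Z'\sqsubseteq Z$ for $Z\in\Sigma$, $\exists Q_\tau^-\sqsubseteq A$ for $A\in\lambda(\tau)$, and $Q_\tau\sqsubseteq R$ for $R\in\rho(\tau)$.

Adding the evident source facts to $C$ gives a universal model $U$ of the resulting KB $\mathcal K$.

We claim that $\mathcal J$ has the property in the definition of universal solutions iff $C$ maps to $\mathcal J$. If a suitable $\mathcal I$ exists, then $\mathcal I\cup\mathcal J$ is a model of $\mathcal K$. So $U$ maps to it, and $C$ maps to $\mathcal J$. Conversely, extend a homomorphism from $C$ to $\mathcal J$ to all elements of $U$, sending constants to their interpretations. By (H), the image of the source facts of $U$ gives a suitable $\mathcal I$. Both points follow from the claim. ∎

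**Proof of Lemma 5.** We first show:

$(*)$ The test $t_j$ maps to $C$ with $y_0\mapsto e_{u,j}$ iff $j$ matches $u$.

The $R$-predecessors of $e_{u,j}$ are $s_u$ and the first elements of the tests $t_{j'}$ with $j'\neq j$. The latter lack the label $N_j$, so $y_1$ must go to $s_u$. The $R$-predecessors of a history node are its parent and first elements of tests. The latter lack $N$, so $y_2,\dots,y_{m+2}$ must go to the successive ancestors of $s_u$. This map preserves labels exactly when $j$ matches $u$.

Suppose that $j=(\xi;\dots)$ matches $u$, and let $w$ be a history node or play node labeled $A_\xi$. Then $w$, with everything below it, can be mapped with $w\mapsto e_{u,j}$, as follows. The test $t_j$ goes upwards by $(*)$. The other tests of $w$ go to their copies at $e_{u,j}$. All remaining descendants go alternately to $z_1$ and $z_2$. We say that the exit *absorbs* $w$.

*Point 1.* Let $F\subseteq S$ consist of the nodes $s_u$ with $u$ live or a prefix of $u_0$, together with their tests and exits, and the tests and sinks of those exits. This set is finite. If $u$ is live and $u(\xi,b)$ is a history that is not live, then $\xi\ne f(u)$. So an exit of $s_u$ absorbs $s_{u(\xi,b)}$. Hence $S\to F$, fixing $F$.

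For a live history $u$, let $c(u)$ be the configuration that its last block spells or begins to spell. We map the play nodes top-down, starting from $s_{u_0}$. Each one is either absorbed, or sent to a node $s_u$ of the same depth with $u$ live and $c(u)$ accepting. In the second case, its tests go to those of $s_u$.

At the first level of an odd round, the play node has no bit, and we choose a bit that leads to an accepting successor. At the first level of an even round, both bits do. At any other level, consider a child labeled $A_\xi$ of a node sent to $s_u$. If $\xi=f(u)$ and $\xi$ is non-halting, we follow the history. Otherwise $\xi$ is incorrect, or it is a halting symbol of $c(u)$ and thus accepting. In both cases an exit absorbs the child. So $C\to F$.

*Point 2.* Let $h$ be an endomorphism of $C$. It fixes $a$, and hence the path to $s_{u_0}$, since each earlier node on that path has a unique $R$-successor. The first play node goes to itself or to a history node. If it goes to itself, then all play nodes go to play nodes of the same depth. The image of $h$ is then infinite and not contained in $S$. It remains to exclude the second possibility.

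We construct an infinite path of play nodes $p$ such that $h(p)=s_u$, with $u$ live and $c(u)$ not accepting. This is absurd, as there are only finitely many live histories. The first play node qualifies, because neither successor of the initial configuration is accepting.

Suppose that $u$ is not open. Then all $R$-successors of $s_u$ are history nodes. If $c(u)$ is existential, take the only play child of $p$. If it is universal, take the play child whose bit leads to a successor that is not accepting.

Suppose that $u$ is open, and take the play child $p'$ labeled $A_\xi$, where $\xi=f(u)$. The symbol $\xi$ is correct and not accepting, so no pattern $(\xi;\dots)$ matches $u$. As $p'$ carries all tests, $(*)$ shows that $h(p')$ is not an exit. Hence $h(p')=s_{u(\xi,b)}$, and this history is live.

*Point 3.* We use induction on $u$. Let $u(\xi,b)$ be live and let $s_u$ be fixed. The image of $s_{u(\xi,b)}$ is an $R$-successor of $s_u$ labeled $A_\xi$, $B_b$ and $N$. Play nodes lack $N$, and exits are excluded by $(*)$ as in Point 2. Only $s_{u(\xi,b)}$ itself remains. ∎

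**Proof of Theorem 6.** For the claims about OWL 2 QL, take a polynomially space-bounded machine with an ExpTime-hard word problem.

*Solutions with nulls.* Obtain $C'$ from $C$ by adding $R(c,d)$ and one fact $A(c_A)$ for each concept name $A\in\Sigma$, all with fresh constants. Apply Lemma 3 to $C'$.

If the machine accepts, then $C'$ maps to a finite subset of itself by Lemma 5. By Lemma 3, there is a universal solution, which is also a universal UCQ-solution.

Conversely, let $(\mathcal T,\mathcal A)$ be a universal UCQ-solution. For every basic concept $B$, one of the new constants satisfies $B$ and no other basic concept in $C'$. Moreover, $R(d,c)$ is false in $C'$. So every inclusion in $\mathcal T$ is a tautology. The solution therefore has a finite universal model $D$, obtained from $\mathcal A$ by witnessing each assertion $\exists R(u)$ or $\exists R^-(u)$ with a null. By (K), $C'\to D\to C'$. This gives an endomorphism of $C$ with finite image, so the machine accepts.

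*Simple ABoxes.* Let $(\mathcal T_S,\mathcal A_0)$ be the KB built for $S$ in the proof of Lemma 3, with the mapping included in $\mathcal T_S$. Take all its names as the target signature. Obtain $\mathcal A_S$ from $\mathcal A_0$ by adding $B(c_B)$ for every basic concept $B$ and $P(c_P,d_P)$ for every role name $P$, with fresh constants.

Let $S^+$ be the universal model of $(\mathcal T_S,\mathcal A_S)$ that consists of $S$ with its additional facts and the canonical model of the new assertions. Obtain $C''$ from $S^+$ by attaching the play nodes and their tests at $s_{u_0}$. Apply Lemma 3 to $C''$.

If the machine accepts, then $C''\to S^+$, and $(\mathcal T_S,\mathcal A_S)$ is a solution with a simple ABox.

Conversely, let $(\mathcal T,\mathcal A)$ be such a solution. If $B\sqsubseteq B'$ is in $\mathcal T$, then $B'(c_B)$ holds in $C''$, so $\mathcal T_S\models B\sqsubseteq B'$. The same argument applies to role inclusions. Every assertion of $\mathcal A$ holds in $C''$, and hence in $S^+$, because the play nodes are attached at a null. So $S^+$ is a model of $(\mathcal T,\mathcal A)$, which gives $C''\to_{\mathrm{fin}}S^+$. By (K), $C\to S$, and the machine accepts.

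*Horn-$\mathcal{ALCHI}$ sources.* Take an exponentially space-bounded machine with a 2ExpTime-hard word problem. The signature $\Sigma$ remains polynomial. It suffices to generate $C'$ with a source of polynomial size, since the argument for solutions with nulls then applies unchanged.

Each type is a pair $(\kappa,i)$ of a *kind* $\kappa$ from a polynomial set and a position $i\le m+2$. We use separate kinds for the input positions in $u_0$ and for the first element of each test. Then:

- the labels and children of $(\kappa,i)$ depend only on $\kappa$ and on whether $i$ equals $m$, $m+1$ or $m+2$;
- distinct children have distinct kinds;
- the position of a child is $i+1$, $0$ or $1$.

Use a source role $Q_\kappa$ and a source concept name for each kind, and two source concept names for each bit of $i$. The standard axioms for binary counters now generate the tree. They have the forms $L\sqsubseteq Z$, $L\sqsubseteq\exists Q_\kappa.\top$ and $L\sqsubseteq\forall Q_\kappa.Z$, where $Z$ is a concept name and $L$ is a conjunction of concept names. The mapping copies the labels and sends each $Q_\kappa$ to $R$, to $R^-$, or to both. ∎

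**Proof of Theorem 7.** Take a machine that, on inputs of length $n$, uses $O(n)$ cells and accepts after more than $2^{n+1}$ steps on every computation. Use the instance $C'$ from the previous proof. A universal solution exists, and there are at least $2^{2^{n+1}}$ live histories.

As shown above, every universal UCQ-solution has a finite universal model $D$ with $C'\to D\to C'$ and at most two elements per assertion. By Lemma 5(3), the first homomorphism is injective on the nodes of live histories. This gives the bound.

For Horn-$\mathcal{ALCHI}$, use $2^{O(n)}$ cells and more than $2^{2^n+1}$ steps. ∎

## B Proofs for Section 4

**Proof of Lemma 8.** Every finite subset of a limit tree lies below a single spine element. The type of that element is reachable, so the subset embeds into $\mathcal U(G)$, preserving types. This shows that a homomorphism to $\widehat{\mathcal U}(G)$ yields the required homomorphisms from finite subinstances, in both points.

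For the other direction of Point 1, exhaust $X$ by finite connected subinstances $X^1\subseteq X^2\subseteq\cdots$ containing the root $x$. Take homomorphisms $h_i:X^i\to\mathcal U(G)$ with $h_i(x)$ of type $\theta$. If some value $h_i(x)$ occurs infinitely often, apply (K).

Otherwise the depth of $h_i(x)$ tends to infinity, and so $X$ contains no constant. Pass to a subsequence in which, for every $\ell$, the last $\ell$ types of the path $h_i(x)$ are eventually constant. This defines a limit tree $L$ whose element $x_0$ has type $\theta$. For every $r$ and all large $i$, the $r$-neighborhood of $h_i(x)$ is isomorphic to that of $x_0$. Hence every $X^i$ maps to $(L,x_0)$, and (K) applies.

For Point 2, treat each component separately. Root it arbitrarily, and choose a type $\theta$ that occurs for infinitely many members of an exhaustion. ∎

**Proof of Lemma 10.** Existence follows from the standard argument for idempotents in compact semigroups [8], which we spell out. Endomorphisms of $C$ do not increase depth, so they map each finite set $C_{\le d}$ to itself. They form a compact monoid under pointwise convergence, in which $h^{n!}$ converges to an idempotent for every $h$.

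Let $E_d$ be the set of endomorphisms $h$ that minimize $|h(C_{\le d})|$. These sets are non-empty closed ideals, so they have a common element $h$. The idempotent $e=\lim h^{n!}$ is also in all $E_d$. Its image $M$ is a retract of $C$, contains the constants, and is closed under parents. If $g$ is an endomorphism of $M$, then minimality applied to $g\circ e$ shows that $g$ is injective on every $M_{\le d}$. So $g$ is an automorphism of each of these finite instances, and hence of $M$.

Now let $M$ be any induced subinstance that contains the constants and is closed under parents. For $x\in M$ and a child $c$ of $x$ of type $\tau$, call $c'\in M$ a *replacement* for $c$ if $R(x,c')$ holds for all $R\in\rho(\tau)$ and $X_\tau\to(M,c')$. We claim that $M$ is a core iff the following hold for all $x\in M$:

- (i) every child of $x$ outside $M$ has a replacement;
- (ii) no child $c$ of $x$ in $M$ has a replacement $c'\ne c$.

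Condition (i) says exactly that $M$ is a retract. Assume that it holds. If (ii) fails, map the subtree of $c$ in $M$ using the replacement, and fix everything else. This endomorphism identifies $c$ and $c'$, so $M$ is not a core.

Conversely, suppose that $M$ has an endomorphism $g$ that is not an automorphism. Then $g$ is not injective, so $r=\lim g^{n!}$ is not the identity. Let $c$ be an element of least depth with $r(c)\neq c$. It is not a constant, and its parent is fixed by $r$. Composing $r$ with the retraction shows that $r(c)$ is a replacement for $c$, so (ii) fails.

Using simulations, (i) and (ii) are expressible in MSO. They are satisfiable by the first part of the proof, so the basis theorem yields a regular core. The product of $G$ with a deterministic automaton for this set of paths, restricted to the accepted paths, is the required $H$. ∎

## C Proofs for Section 5

**Proof of Lemma 12.** A *triple* consists of a type, a label for an element of that type, and a label for its parent. An *option* for a triple is a choice of labels for the children that satisfies the condition of the type. It determines one triple for each child. Define three sets of triples.

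- $Q_0$ is the greatest set in which every triple has an unmarked own label and an option with all child triples in $Q_0$.
- $Q_1$ is the least superset of $Q_0$ that contains every triple having an option with all child triples in $Q_1$.
- $Q_2$ is the least set that contains the triples of $Q_1$ whose own label is a goal, and every triple having an option with all child triples in $Q_1$ and at least one in $Q_2$.

A triple is in $Q_0$ iff it extends to a labeling of the subtree that satisfies all conditions and has no marked label. It is in $Q_1$ iff it extends to one with finitely many marked labels, by induction on their greatest depth. It is in $Q_2$ iff, in addition, a goal label can be made to occur, by induction on the depth of that occurrence.

The unraveling therefore has a valid labeling iff the roots and their children can be labeled so that:

- the root condition holds and all child triples are in $Q_1$;
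- some root has a goal label or some child triple is in $Q_2$.

For limit trees, we may move $x_0$ up the spine until all marked elements and one goal element lie in its subtree. Consider the graph on triples with allowed types that has an edge from $t$ to $t'$ if the own label of $t$ is unmarked and $t$ has an option with one child triple equal to $t'$ and all others in $Q_0$. A valid labeling exists iff this graph has a backward-infinite path ending in $Q_2$. This holds iff some triple of $Q_2$ is reachable from a cycle.

There are at most $n|\Lambda|^2$ triples, at most $|\Lambda|^n$ options for each, and $|\Lambda|^{O(n^2)}$ choices at the roots. This gives the time bound.

Finally, choose options according to the stages of the least fixed points defining $Q_2$ and $Q_1$. Then all marked elements lie within depth $O(n|\Lambda|^2)$ below the roots or below $x_0$. Every element has at most $n$ children, which gives the size bound. ∎
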